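# A Dichotomy for Counting Matrix Partitions of Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A symmetric matrix $M$ over $\{0,1,*\}$ defines a graph partition problem. This is a hybrid CSP: the template is fixed, and the input must constrain every pair of variables. Dyer, Goldberg and Richerby classified the problem of counting $M$-partitions for $4\times4$ matrices. They conjectured that it is in FP or #P-complete for every $M$, and more specifically that it always has the same complexity as its list version.

We prove the first conjecture and refute the second with a $6\times 6$ matrix. Our main tool is an adaptation of the "lifted languages" of Kolmogorov, Rolínek and Takhanov. It also shows that for every $M$, deciding whether a graph has an $M$-partition is NP-complete or solvable in time $n^{O(\log n)}$. To our knowledge, this was previously known only for the list version.

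## 1 Introduction

Let $M$ be a symmetric matrix with entries $0,1,*$, indexed by a finite set $D$. An *$M$-partition* of a graph distributes its vertices among parts indexed by $D$. Parts $a$ and $b$ must be joined by no edges if $M_{ab}=0$, and by all possible edges if $M_{ab}=1$. This framework is due to Feder, Hell, Klein and Motwani [12]. It contains colourings, homomorphisms to a fixed graph and split partitions. Its *list version*, in which each vertex comes with a set of permitted parts, also captures clique cutsets and skew partitions. See [14] for a survey.

An $M$-partition is a solution of a constraint satisfaction problem (CSP) with one binary relation for edges and another for non-edges. However, every pair of variables must carry exactly one constraint. One cannot attach a gadget, or even take a disjoint union of instances, without creating unwanted constraints. The dichotomy theorems for fixed template CSPs [3, 19] and their counting versions [2, 10] therefore do not apply directly.

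Hell, Hermann and Nevisi [15] classified the counting problem for matrices of size at most three. Göbel, Goldberg, McQuillan, Richerby and Yamakami [13] classified its list version for all matrices. Dyer, Goldberg and Richerby [9] then gave a computer-assisted classification for size four without lists, and made the two conjectures that we settle here.

**Related work.** The decision problem with lists is classified for matrices of size at most four [5, 8, 12]. For arbitrary matrices, Feder and Hell [11] proved that it is NP-complete or quasi-polynomial. Hardness with lists does not imply hardness without them, so this does not classify the original problem. Barsukov and Guzmán-Pro [1] recently classified the sandwich version, in which pairs may be left unconstrained. They note that the classification of matrix partitions themselves is still open.

Our starting point is the work of Kolmogorov, Rolínek and Takhanov [16] on hybrid CSPs. They give each element of a fixed input structure its own copy of the domain. This produces an ordinary constraint language, the *lifted language*, whose CSP reduces to the hybrid problem. They then colour the elements by the local behaviour of a polymorphism, and use large chromatic number to find monochromatic constraints. Their input classes are closed under inverse homomorphisms, whereas ours is not.

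**Our results.** We divide the vertices into boundedly many sorts and fix a default adjacency between each two sorts. A *frame* gives each sort a copy of a part of the domain, in such a way that the default adjacencies impose no constraint. Every frame has a lifted language. To reach these languages, we take many copies of an instance and colour each copy by the values that a solution uses on its sorts. All copies constrain one another, so a colour that occurs twice is a frame.

We show that counting $M$-partitions is #P-complete if the lifted language of some maximal frame is #P-hard, and is in FP otherwise. Two difficulties have no counterpart in the list version. The reduction yields only a signed sum of counting problems, in which the hard terms might cancel. Also, the algorithm cannot branch freely on whether a value is used, because deleting a value can make an easy language hard.

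For the decision problem we obtain an alternative between NP-completeness and quasi-polynomial time. This falls short of a P versus NP-complete dichotomy, which we prove only for the matrices that we call rectangular.

**Organization.** Sec. 2 contains definitions and the known theorems that we use. Sec. 3 states the results and gives the counterexample. Sec. 4 relates partitions to lifted languages. The decision theorem is proved in Sec. 5, and the counting theorem in Sec. 6–7.

## 2 Preliminaries

We write $[k]=\{1,\dots,k\}$. The matrix $M$ is fixed and $d=|D|$. A quantity is *bounded* if it is at most a constant depending on $M$. Reductions between counting problems are polynomial-time Turing reductions.

### 2.1 Matrix partitions

Define three symmetric relations on $D$:
$$\varrho_0=\{(a,b):M_{ab}\ne1\},\qquad \varrho_1=\{(a,b):M_{ab}\neq0\},\qquad \varrho_*=\varrho_0\cap\varrho_1 .$$
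For distinct vertices $u,v$ of a graph $G$, let $G(u,v)$ be $1$ if they are adjacent and $0$ otherwise.

**Definition 1.** An *$M$-partition* of a simple graph $G=(V,E)$ is a map $h\colon V\to D$ such that $(h(u),h(v))\in\varrho_{G(u,v)}$ for all $u\ne v$. Their number is denoted by $Z(G)$. The problem $\mathrm{Part}(M)$ asks whether $Z(G)>0$, and $\#\mathrm{Part}(M)$ asks for $Z(G)$. In $\#\mathrm{ListPart}(M)$ we are also given lists $L(v)\subseteq D$, and count the $M$-partitions with $h(v)\in L(v)$ for all $v$.

**Conjecture 1** ([9]). For every $M$, the problem $\#\mathrm{Part}(M)$ is in FP or is #P-complete.

**Conjecture 2** ([9]). For every $M$, the problems $\#\mathrm{Part}(M)$ and $\#\mathrm{ListPart}(M)$ have the same complexity.

**Definition 2.** For $A,B\subseteq D$, the product $A\times B$ is *pure* if it is contained in $\varrho_0$ or in $\varrho_1$. The matrix $M$ is *rectangular* if the following holds whenever $A\times A$, $B\times B$ and $A\times B$ are pure, $a,a'\in A$ and $b,b'\in B$: if three of the entries $M_{ab},M_{ab'},M_{a'b},M_{a'b'}$ equal $*$, then so does the fourth.

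### 2.2 Fixed template CSPs

A *language* $\Gamma$ is a finite set of relations on a finite domain. Given a conjunction of constraints over $\Gamma$, the problem $\mathrm{CSP}(\Gamma)$ asks whether it has a solution, and $\#\mathrm{CSP}(\Gamma)$ asks for the number of solutions.

**Theorem 3** ([3, 19]). Every $\mathrm{CSP}(\Gamma)$ is in P or is NP-complete.

**Theorem 4.**
(a) ([2, 10]) Every $\#\mathrm{CSP}(\Gamma)$ is in FP or is #P-complete, according to a decidable condition on $\Gamma$.
(b) ([4]) If $\Gamma$ has no Mal'tsev polymorphism, then $\#\mathrm{CSP}(\Gamma)$ is #P-complete. In particular, this holds if a binary relation of $\Gamma$ contains $(a,b),(a,b'),(a',b)$ but not $(a',b')$.

### 2.3 Patterns, frames and lifted languages

**Definition 5.** A *pattern* is a symmetric map $r\colon[k]^2\to\{0,1\}$. The elements of $[k]$ are its *sorts*. A *generalized pattern* may also take the value $*$. A *frame* of $r$ is a tuple $\Lambda=(\Lambda_1,\dots,\Lambda_k)$ of possibly empty subsets of $D$, called its *lists*, such that
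$$\Lambda_i\times\Lambda_j\subseteq\varrho_{r(i,j)}\qquad\text{for all } i,j\in[k],\text{ including } i=j.$$

Inclusions, unions and intersections of such tuples are taken componentwise. A frame is *maximal* if it is maximal under inclusion among the frames of $r$. We put $U(\Lambda)=\bigcup_i\Lambda_i$.

A *sorted graph* $X$ is a graph, possibly with loops, together with a map $\sigma\colon V(X)\to[k]$. Homomorphisms of sorted graphs preserve sorts. We write $X+Y$ for the disjoint union and $mX$ for $m$ disjoint copies of $X$.

**Definition 6.** For a frame $\Lambda$, the sorted graph $H_\Lambda$ has a vertex $(i,a)$ of sort $i$ for each $a\in\Lambda_i$. Vertices $(i,a)$ and $(j,b)$ are adjacent if and only if $M_{ab}=*$. The *lifted language* $\Gamma_\Lambda$ has domain $V(H_\Lambda)$. Its relations are the sets $D_i=\{i\}\times\Lambda_i$ and the restrictions of the adjacency relation to the products $D_i\times D_j$. We write $\hom(X,\Lambda)$ for the number of homomorphisms $X\to H_\Lambda$.

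Every constraint over $\Gamma_\Lambda$ fixes the sorts of its variables. A variable with two different sorts makes the instance unsatisfiable, and an unconstrained variable contributes a constant factor. We may thus regard $\mathrm{CSP}(\Gamma_\Lambda)$ as deciding whether $X\to H_\Lambda$, and $\#\mathrm{CSP}(\Gamma_\Lambda)$ as computing $\hom(X,\Lambda)$.

## 3 Our Results

Call a frame $\Lambda$ *hard* if $\#\mathrm{CSP}(\Gamma_\Lambda)$ is #P-hard. Our main theorem proves Conjecture 1.

**Theorem 7.** If some maximal frame of some pattern is hard, then $\#\mathrm{Part}(M)$ is #P-complete. Otherwise $\#\mathrm{Part}(M)$ is in FP.

**Remark 1.** It suffices to inspect patterns with at most $(d+1)2^d$ sorts. Given a hard maximal frame, choose one sort for each distinct list. These sorts already give a hard language. For each chosen sort $i$ and each $a\notin\Lambda_i$, keep also a sort that prevents adding $a$ to $\Lambda_i$. Discard the other sorts and extend to a maximal frame, which leaves the chosen lists unchanged. By Theorem 4(a), the classification is therefore decidable.

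If $M$ has a $*$ on the diagonal, then every graph has an $M$-partition, so the decision problem is trivial. To treat the other matrices, call a frame $\Lambda$ of $r$ *dominant* if $H_\Lambda\to H_{\Lambda'}$ implies $H_{\Lambda'}\to H_\Lambda$ for every frame $\Lambda'$ of $r$.

**Theorem 8.** Suppose that $M$ has no $*$ on the diagonal. If $\mathrm{CSP}(\Gamma_\Lambda)$ is NP-complete for some dominant frame $\Lambda$ of some pattern, then $\mathrm{Part}(M)$ is NP-complete. Otherwise $\mathrm{Part}(M)$ is solvable in time $n^{O(\log n)}$ on graphs with $n$ vertices, and in polynomial time if $M$ is rectangular.

Unless all of NP is solvable in quasi-polynomial time, this identifies exactly the matrices for which $\mathrm{Part}(M)$ is NP-complete.

### 3.1 Lists can make counting harder

Theorem 7 concerns only maximal frames, whereas lists give access to all frames. This difference refutes Conjecture 2, unless $\mathrm{FP}=\#\mathrm P$.

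**Theorem 9.** For the matrix
$$M=\begin{pmatrix}0&0&*&*&*&0\\0&0&*&*&0&*\\ *&*&0&0&*&0\\ *&*&0&0&0&*\\ *&0&*&0&1&1\\0&*&0&*&1&1\end{pmatrix},$$
the problem $\#\mathrm{Part}(M)$ is in FP, while $\#\mathrm{ListPart}(M)$ is #P-complete.

*Proof.* Index the first four rows by $00,01,10,11\in\mathbb F_2^2$ and the last two by $0,1\in\mathbb F_2$. For $x,x'\in\mathbb F_2^2$ and $y\in\mathbb F_2$ we have
$$M_{xx'}=*\iff x_1+x_1'=1,\qquad\qquad M_{xy}=*\iff x_2=y .$$

Let $\Lambda$ be a maximal frame of a pattern $r$. The diagonal of $M$ shows that each list lies within $\mathbb F_2^2$ or within $\mathbb F_2$. Suppose that $\emptyset\ne\Lambda_i\subseteq\mathbb F_2^2$, so that $r(i,i)=0$. By maximality, $\Lambda_i$ consists of all $x\in\mathbb F_2^2$ such that $(x,c)\in\varrho_{r(i,j)}$ for all $j$ and all $c\in\Lambda_j$. Each such condition is vacuous if $r(i,j)=0$, and is a linear equation if $r(i,j)=1$. Every subset of $\mathbb F_2$ is also defined by linear equations. Finally, each edge of a sorted graph $X$ imposes a linear equation or is unsatisfiable. Gaussian elimination therefore computes $\hom(X,\Lambda)$, and Theorem 7 applies.

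For the list version we reduce from counting the independent sets of a bipartite graph, which is #P-complete [18]. Let the graph have sides $P$ and $Q$. Subdivide every edge once and turn $Q$ into a clique. Give the list $\{00,10\}$ to the vertices of $P$, the list $\{0,1\}$ to those of $Q$, and the list $\{00,01,10\}$ to the new vertices. The vertex that subdivides $pq$ must receive the value $(1+h(p)_1,\,h(q))$. This value is in its list unless $h(p)=00$ and $h(q)=1$. There are no other constraints, so the list partitions correspond bijectively to the independent sets. ∎

## 4 From partitions to lifted languages

Let $r$ be a pattern and $X$ a sorted graph without loops. Define a graph $r\oplus X$ on $V(X)$ by
$$(r\oplus X)(u,v)=r(\sigma(u),\sigma(v))+X(u,v)\pmod 2 .$$
The edges of $X$ thus mark the pairs that deviate from the default.

A *sorting* of a graph $G$ is a partition of its vertex set into classes $V_1,\dots,V_k$. Given a sorting and a pattern $r$, we have $G=r\oplus X$ for a unique $X$ with these sorts. The *signature* of an $M$-partition $h$ is $(h(V_1),\dots,h(V_k))$. We call $h$ *regular* for $r$ if its signature is a frame of $r$. The sorting is *pure for $h$* if all products $h(V_i)\times h(V_j)$ are pure, or equivalently if $h$ is regular for some pattern.

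Two signatures $P,Q$ are *compatible* if $P_i\times Q_j\subseteq\varrho_{r(i,j)}$ for all $i,j$. A signature is a frame exactly when it is compatible with itself.

**Lemma 10.** Let $r$ be a pattern and $X$ a sorted graph without loops.

(a) If $\Lambda$ is a frame of $r$, then $\hom(X,\Lambda)$ is the number of $M$-partitions of $r\oplus X$ whose signature is contained in $\Lambda$.

(b) The $M$-partitions of $r\oplus mX$ are the $m$-tuples of $M$-partitions of $r\oplus X$ with pairwise compatible signatures. In particular, a signature that occurs on two copies is a frame.

*Proof.* (a) Let $h$ be a map with $h(v)\in\Lambda_{\sigma(v)}$ for all $v$. Take $u\neq v$ and put $e=r(\sigma(u),\sigma(v))$. Then $(h(u),h(v))\in\varrho_e$. If $uv$ is not an edge of $X$, nothing more is required. If it is an edge, the pair must also lie in $\varrho_{1-e}$, which means that $M_{h(u)h(v)}=*$.

(b) Vertices in different copies have the default adjacency. ∎

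Let $\mathcal F$ be a nonempty family of frames that is closed downwards. Inclusion–exclusion over its maximal members gives integers $c_\Lambda$ such that, for every signature $P$,
$$[P\in\mathcal F]=\sum_{\Lambda\in\mathcal F}c_\Lambda\,[P\subseteq\Lambda].\tag{1}$$
Here the brackets denote indicators. We have $c_\Lambda=1$ if $\Lambda$ is a maximal member, and $c_\Lambda=0$ unless $\Lambda$ is an intersection of maximal members. The next lemma shows that intersections of maximal frames bring no new languages.

**Lemma 11.** Let $\Lambda$ be an intersection of maximal frames of a generalized pattern $r$ on $[k]$. Suppose either that $r$ is a pattern, or that $M$ is rectangular and all lists of $\Lambda$ are nonempty. Then there are a pattern with additional sorts and a maximal frame $\Lambda^+$ of it such that

- $\Lambda^+_i=\Lambda_i$ for all $i\in[k]$, and
- $U(\Theta)\subseteq U(\Lambda^+)$ for every maximal frame $\Theta\supseteq\Lambda$ of $r$.

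In particular, if $\Lambda$ is hard then so is $\Lambda^+$.

*Proof.* Between the old sorts, replace each default $*$ by $0$. For each maximal frame $\Theta\supseteq\Lambda$ of $r$, each $j\in[k]$, each $c\in\Theta_j$ and each $e\in\{0,1\}$, add a sort with list $\{c\}$. Its default towards an old sort $i$ is $r(i,j)$ if $r(i,j)\ne *$, and is $e$ otherwise. Between new sorts with lists $\{c\}$ and $\{c'\}$, possibly the same sort, choose a default $e'$ with $(c,c')\in\varrho_{e'}$. The result is a frame of a pattern. Extend it to a maximal frame $\Lambda^+$. The second property holds by construction.

Suppose that $a\in\Lambda_i^+\setminus\Lambda_i$ for some $i\in[k]$. Choose a maximal frame $\Theta\supseteq\Lambda$ of $r$ with $a\notin\Theta_i$. The new sorts ensure that $(a,c)\in\varrho_{r(i,j)}$ for all $j$ and all $c\in\Theta_j$. Since $a$ cannot be added to $\Theta_i$, we get $(a,a)\notin\varrho_{r(i,i)}$. As $\Lambda^+$ is a frame, this forces $r(i,i)=*$ and $M_{aa}=0$. So we are in the second case of the hypothesis. Any $c\in\Lambda_i$ now satisfies $M_{cc}=M_{ac}=*$, which contradicts rectangularity for $A=B=\{a,c\}$. ∎

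## 5 Proof of Theorem 8

We need the following proposition. Its branching argument is essentially that of [11, 12], and we include it for completeness.

**Proposition 12.** Given a graph $G$ with $n$ vertices, one can compute in time $n^{O(\log n)}$ a family of sortings, each with at most $2^d$ classes, such that for every $M$-partition $h$ of $G$ some member is pure for $h$.

We first derive Theorem 8. Since $M$ has no $*$ on the diagonal, no graph $H_\Lambda$ has a loop.

*Hardness.* Let $\Lambda$ be a dominant frame of a pattern $r$ on $[k]$, and let $X$ be an instance of $\mathrm{CSP}(\Gamma_\Lambda)$. An instance with a loop is unsatisfiable, so assume that $X$ has none. Put
$$Y=X+H_\Lambda,\qquad m=2^{dk}+1,\qquad G=r\oplus mY.$$
If $X\to H_\Lambda$, then $mY\to H_\Lambda$, and $G$ has an $M$-partition by Lemma 10(a). Conversely, take an $M$-partition of $G$ and colour each copy of $Y$ by its signature. Some colour $P$ occurs twice. By Lemma 10, $P$ is a frame and $Y\to H_P$. Hence $H_\Lambda\to H_P$, and dominance gives $X\to H_P\to H_\Lambda$. Thus $\mathrm{CSP}(\Gamma_\Lambda)$ reduces to $\mathrm{Part}(M)$.

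*Algorithm.* In the remaining case, $\mathrm{CSP}(\Gamma_\Lambda)$ is in P for every dominant frame, by Theorem 3. Fix a pattern $r$. It has finitely many frames, so the graph of each of them maps to the graph of a dominant one. By Lemma 10(a), $r\oplus X$ has a regular $M$-partition if and only if $X\to H_\Lambda$ for some dominant frame $\Lambda$ of $r$. This can be tested in polynomial time.

Run the test for every sorting from Proposition 12 and every pattern on its classes. Some test succeeds exactly when $G$ has an $M$-partition. If $M$ is rectangular, use instead the polynomially many sortings from Proposition 18 below. ∎

### 5.1 Proof of Proposition 12

We maintain lists $L(v)$, initially equal to $D$, and branch so that every $M$-partition respects the lists in some branch. Consider in turn each quadruple $(a,b,a',b')$ with $M_{ab}=0$ and $M_{a'b'}=1$. Let
$$S=\{v:a,a'\in L(v)\},\qquad T=\{v:b,b'\in L(v)\}.$$
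We shrink the lists until $S$ or $T$ is empty. We cannot have both $a=a'$ and $b=b'$, so by symmetry assume that $b\ne b'$.

For $w\in T$, let $\beta(w)=b$ if $w$ is adjacent to at least half of $S\setminus\{w\}$, and let $\beta(w)=b'$ otherwise. Create the following branches.

- In one branch, delete $\beta(w)$ from $L(w)$ for all $w\in T$. This empties $T$.
- For each $w\in T$, create a branch with $L(w)=\{\beta(w)\}$. If $\beta(w)=b$, delete $a$ from the lists of the neighbours of $w$. Otherwise delete $a'$ from the lists of its non-neighbours other than $w$.

No $M$-partition is lost. In a branch of the second kind, $w$ leaves $T$ and at least half of $S\setminus\{w\}$ leaves $S$. After $O(\log n)$ such steps we have $|S|\le1$, and at most two more steps empty $S$ or $T$.

The number of quadruples is bounded, so there are $n^{O(\log n)}$ final branches. In each of them all products $L(u)\times L(v)$ are pure. Sort the vertices by their lists. ∎

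## 6 Proof of Theorem 7: hardness

For a pattern $r$, let $c_\Lambda$ be the coefficients in (1) for the family of all frames of $r$. For a sorted graph $X$, with or without loops, put
$$N_r(X)=\sum_\Lambda c_\Lambda\hom(X,\Lambda).$$

**Proposition 13.** For every pattern $r$, computing $N_r$ reduces to $\#\mathrm{Part}(M)$.

**Proposition 14.** Suppose that some maximal frame of some pattern is hard. Then there are a pattern $r$ and a hard maximal frame $\Lambda$ of $r$ such that every frame $\Lambda'$ of $r$ with $c_{\Lambda'}\ne0$ and $H_{\Lambda'}\cong H_\Lambda$ is maximal.

These propositions imply hardness by the usual method of isolating a term in a linear combination of homomorphism counts (compare [6, 7]). Take $r$ and $\Lambda$ from Proposition 14. Let $\chi_1,\dots,\chi_s$ be the distinct functions $\hom(\cdot,\Lambda')$ for frames $\Lambda'$ of $r$, with $\chi_1=\hom(\cdot,\Lambda)$. Collecting terms gives $N_r=\sum_p\gamma_p\chi_p$.

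By Lovász's argument [17], two frames define the same function only if their graphs are isomorphic. Indeed, Möbius inversion over the quotients of $X$ recovers the numbers of injective homomorphisms, so each of the two graphs maps injectively to the other. Proposition 14 therefore gives $\gamma_1>0$.

Each $\chi_p$ is multiplicative over disjoint unions and equals $1$ on the empty graph. Distinct characters of a monoid are linearly independent, so there are fixed sorted graphs $K_1,\dots,K_s$ for which the matrix $(\chi_p(K_q))_{p,q}$ is invertible. From the equations
$$N_r(X+K_q)=\sum_p\chi_p(K_q)\,\gamma_p\chi_p(X),\qquad q\in[s],$$
we recover $\gamma_1\chi_1(X)$, and hence $\hom(X,\Lambda)$. By Proposition 13, $\#\mathrm{Part}(M)$ is #P-hard. It clearly belongs to #P.

### 6.1 Proof of Proposition 13

Call $f$ an *exponential polynomial* if $f(m)=\sum_\xi p_\xi(m)\,\xi^m$ for all large integers $m$. Here the *bases* $\xi$ are finitely many distinct positive integers, and the $p_\xi$ are rational polynomials. This representation is unique. Define
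$$f^\flat=\sum_\xi p_\xi(0)\,\xi .$$
The map $f\mapsto f^\flat$ is linear. It discards terms whose polynomial is divisible by $m$, and evaluates terms with constant polynomial at $m=1$.

**Lemma 15.** Computing $N_r$ on sorted graphs without loops reduces to $\#\mathrm{Part}(M)$.

*Proof.* Let $f(m)=Z(r\oplus mX)$, and let $n_P$ be the number of $M$-partitions of $r\oplus X$ with signature $P$. There are at most $q=2^{dk}$ signatures.

Classify the $M$-partitions of $r\oplus mX$ by the set $J$ of signatures that occur on some copy and are not frames. By Lemma 10(b), the members of $J$ are pairwise compatible and each occurs exactly once. The condition on the other $m-|J|$ copies is that the union of their signatures is a frame compatible with all members of $J$. Such frames form a nonempty family that is closed downwards. Let $c_{J,\Lambda}$ be its coefficients in (1). For $m>q$, Lemma 10(a) gives
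$$f(m)=\sum_J\ m(m-1)\cdots(m-|J|+1)\ \prod_{P\in J}n_P\ \sum_\Lambda c_{J,\Lambda}\hom(X,\Lambda)^{m-|J|}.$$
Terms with $\hom(X,\Lambda)=0$ vanish. So $f$ is an exponential polynomial with at most $q$ bases and with degrees at most $q$. Terms with $J\neq\emptyset$ have polynomials divisible by $m$. Since $c_{\emptyset,\Lambda}=c_\Lambda$, we obtain $f^\flat=N_r(X)$.

For $m>q$, the function $f$ satisfies a linear recurrence of order at most $q(q+1)$. Query $2q(q+1)$ consecutive values and find the minimal recurrence by linear algebra. Its characteristic roots are the bases $\xi$ with $p_\xi\ne0$. They are integers, so they can be found in polynomial time. A further linear system gives the polynomials $p_\xi$, and hence $f^\flat$. ∎

Now let $X$ have $n$ vertices and possibly loops. Form a graph $X^{(t)}$ without loops by replacing each looped vertex with a clique of $t$ copies. The copies inherit its sort and its adjacencies to other vertices.

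**Lemma 16.** For every frame $\Lambda$, the function $g(t)=\hom(X^{(t)},\Lambda)$ is an exponential polynomial for $t>d$. Its bases are products of at most $n$ numbers from $[d]$, its degrees are at most $dn$, and $g^\flat=\hom(X,\Lambda)$.

*Proof.* Classify the homomorphisms by their values at the unlooped vertices of $X$, and by the set of values on the clique of each looped vertex $x$. Divide this set into $P_x$, the values $a$ with $M_{aa}=*$, and $J_x$, the others. Each value in $J_x$ occurs exactly once on the clique. The other conditions on a class do not depend on $t$. An admissible class has size
$$\prod_x t(t-1)\cdots(t-|J_x|+1)\cdot s(t-|J_x|,|P_x|),\qquad\text{where}\quad s(t,p)=\sum_{j=1}^p(-1)^{p-j}\binom pj j^t .$$
For $t\ge1$, the number $s(t,p)$ counts the surjections $[t]\to[p]$. This proves the bounds on the bases and degrees.

A class with some $J_x\ne\emptyset$ contributes $0$ to $g^\flat$. Any other admissible class contributes $\prod_xs(1,|P_x|)$, which is $1$ if every $P_x$ is a singleton and $0$ otherwise. The classes that contribute $1$ correspond exactly to the homomorphisms $X\to H_\Lambda$. ∎

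By linearity, $F(t)=N_r(X^{(t)})$ satisfies $F^\flat=N_r(X)$. Its possible bases are known in advance, and there are at most $(n+1)^d$ of them. Polynomially many consecutive values of $F$ therefore determine its coefficients, through a confluent Vandermonde system with entries of polynomial length. Lemma 15 supplies these values. This proves Proposition 13. ∎

### 6.2 Proof of Proposition 14

For $U\subseteq D$, let $M[U]$ be the submatrix on $U\times U$, and let $\rho(U)$ be its number of distinct rows. The function $\rho$ is monotone and at most $d$. Among all hard maximal frames of all patterns, choose $\Lambda$ to maximize $\rho(U(\Lambda))$. Let $r$ be its pattern.

Let $\Lambda'$ be a frame of $r$ with $c_{\Lambda'}\ne0$ and $H_{\Lambda'}\cong H_\Lambda$. Write $U=U(\Lambda)$ and $U'=U(\Lambda')$. The isomorphism consists of bijections $\varphi_i\colon\Lambda_i\to\Lambda'_i$ that preserve whether an entry is $*$. In both frames, every other entry between sorts $i$ and $j$ equals $r(i,j)$. Hence
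$$M_{\varphi_i(a)\varphi_j(b)}=M_{ab}\qquad\text{for all } a\in\Lambda_i,\ b\in\Lambda_j.\tag{2}$$
It follows that $\rho(U')=\rho(U)$.

Since $c_{\Lambda'}\neq0$, the frame $\Lambda'$ is the intersection of the maximal frames $\Theta\supseteq\Lambda'$. Let $W\supseteq U'$ be the union of their sets $U(\Theta)$. As $\Lambda'$ is hard, Lemma 11 gives a hard maximal frame that uses all values in $W$. By the choice of $\Lambda$, we have $\rho(W)\le\rho(U)=\rho(U')$.

Call two values of $W$ *twins* if they have equal rows in $M[W]$. The set $U'$ meets at least $\rho(U')$ twin classes, so it meets all of them.

If $a$ and $b$ are twins, then $M_{aa}=M_{ab}=M_{bb}$. So adding $b$ to a list of $\Theta$ that contains $a$ again gives a frame. By maximality, the lists of every $\Theta$ are closed under twins, and hence so are the lists of $\Lambda'$. It follows that $W=U'$.

Now let $\Theta\supseteq\Lambda'$ be maximal and let $c\in\Theta_i$. Since $c\in U'$, we have $c=\varphi_j(a)$ for some $j$ and some $a\in\Lambda_j$. Adding $c$ to $\Lambda'_i$ gives a frame. By (2), adding $a$ to $\Lambda_i$ also gives a frame, so $a\in\Lambda_i$ by maximality. Again by (2), the values $\varphi_i(a)$ and $\varphi_j(a)=c$ have equal rows in $M[U']=M[W]$. They are twins, and therefore $c\in\Lambda'_i$. Thus $\Lambda'=\Theta$ is maximal. ∎

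## 7 Proof of Theorem 7: tractability

Suppose that no maximal frame of a pattern is hard. Then $M$ is rectangular. Indeed, sets $A,B$ as in Definition 2 form a frame of a pattern with two sorts. If they violated rectangularity, any maximal frame containing them would be hard by Theorem 4(b).

Fix an input graph $G=(V,E)$. For $S,T\subseteq V$ and $e\in\{0,1\}$, the *test* $\langle S,T\rangle_e$ is the following statement about an $M$-partition $h$:
$$h(S)\times h(T)\subseteq\varrho_e .$$
A *condition* is a Boolean combination of a bounded number of tests. Tests never name a particular value, and this is what allows us to stay with maximal frames.

**Proposition 17.** Suppose that no maximal frame of a pattern is hard. Given $G$, a condition $\Omega$ and a sorting $\mathcal V$ with boundedly many classes, one can count in polynomial time the $M$-partitions that satisfy $\Omega$ and for which $\mathcal V$ is pure.

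**Proposition 18.** Suppose that $M$ is rectangular. Given $G$, one can compute in polynomial time a list of pairs $(\Omega,\mathcal V)$, each consisting of a condition and a sorting with boundedly many classes, with the following property. For every $M$-partition $h$ there is exactly one pair such that $h$ satisfies $\Omega$ and $\mathcal V$ is pure for $h$.

Summing the counts of Proposition 17 over the pairs of Proposition 18 gives $Z(G)$. So these two propositions complete the proof of Theorem 7.

### 7.1 Proof of Proposition 17

Identify each test with its indicator. The indicator that $\mathcal V$ is pure is
$$\prod_{S,T\in\mathcal V}\bigl(\langle S,T\rangle_0+\langle S,T\rangle_1-\langle S,T\rangle_0\langle S,T\rangle_1\bigr).$$
The condition $\Omega$ is also a polynomial in tests. Multiply the two and expand. This gives boundedly many monomials, each of which contains a test for every pair of classes of $\mathcal V$. It suffices to count the $M$-partitions that satisfy one such monomial.

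Let $V_1,\dots,V_k$ be the nonempty atoms of the Boolean algebra generated by the sets in its tests. On each product $h(V_i)\times h(V_j)$, the monomial imposes containment in $\varrho_0$, in $\varrho_1$, or in both. It therefore says that the signature of $h$ is a frame of a certain generalized pattern $r$.

By (1), it suffices to count the $M$-partitions with signature contained in $\Lambda$, where $\Lambda$ is an intersection of maximal frames of $r$. If some list of $\Lambda$ is empty, the count is $0$. Otherwise let $r'$ be the pattern obtained from $r$ by replacing $*$ with $0$, and write $G=r'\oplus X$. By Lemma 10(a), the count is $\hom(X,\Lambda)$. By Lemma 11, the frame $\Lambda$ is not hard, so this number is computable in polynomial time by Theorem 4(a). Only boundedly many frames can arise. ∎

### 7.2 Proof of Proposition 18

Göbel et al. [13] use rectangularity to reduce list instances to pure ones, by means of the sparse–dense partitions of [12] and a decomposition of bipartite graphs. The two cases below follow those two ingredients. The new point is that every branch is described by tests.

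A *division* of a class $S$ is a partition of $S$ into at most three parts. It is *proper for $h$* if the image of each part under $h$ is strictly smaller than $h(S)$.

**Lemma 19.** Suppose that $M$ is rectangular. Given $G$ and a sorting $\mathcal V$ with boundedly many classes, one can compute in polynomial time a list of conditions, each with a division of one class, such that every $M$-partition $h$ has the following property. If $\mathcal V$ is pure for $h$, then $h$ satisfies none of the conditions. Otherwise it satisfies exactly one, and the corresponding division is proper for $h$.

To deduce the proposition, start with the sorting $\{V\}$ and apply the lemma recursively to depth $4^d$, discarding empty classes. This gives a tree of polynomial size. For each node, output its sorting together with the conjunction of the conditions on the path to it.

Each $M$-partition $h$ follows a unique path from the root, and the path ends as soon as the sorting is pure for $h$. Every step decreases the nonnegative integer $\sum_{S\in\mathcal V}4^{|h(S)|}$, which is initially at most $4^d$. So the path reaches a pure sorting within the given depth. It remains to prove the lemma.

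*Proof of Lemma 19.* Say that a vertex $p$ *splits* a class $S$ if both $\langle\{p\},S\rangle_0$ and $\langle\{p\},S\rangle_1$ fail. Then there are $a,b\in h(S)$ with $M_{h(p)a}=0$ and $M_{h(p)b}=1$. Divide $S$ into $S\cap\{p\}$, the neighbours of $p$, and the remaining vertices. The first part has at most one value, the second misses $a$, and the third misses $b$. So this division is proper.

Fix a linear order on $V$. We ask at most four questions about $h$. Given the earlier answers, each question has polynomially many possible answers, which can be listed efficiently and expressed by conditions. The required conditions are the conjunctions of complete sequences of answers.

*Question 1.* For which classes $S,T$ is $h(S)\times h(T)$ pure? If all these products are pure, we output nothing. Otherwise choose classes $S,T$ whose product is not pure, with $S=T$ if possible.

*Question 2.* What are the lexicographically first pairs $(u,w)$ and $(u',w')$ in $S\times T$ with $M_{h(u)h(w)}=0$ and $M_{h(u')h(w')}=1$, respectively? The answer $(u,w)$ is expressed by
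$$\langle S_{<u},T\rangle_1\ \wedge\ \langle\{u\},T_{<w}\rangle_1\ \wedge\ \neg\langle\{u\},\{w\}\rangle_1,$$
where $S_{<u}$ is the set of vertices of $S$ before $u$. The answer $(u',w')$ is expressed similarly.

*Question 3.* Which of $u,u'$ split $T$, and which of $w,w'$ split $S$? If one of them does, we have a proper division and stop.

Suppose that none does. Let $a,b,a',b'$ be the values of $u,w,u',w'$, so that $M_{ab}=0$ and $M_{a'b'}=1$. On $h(T)$, row $a$ has no $1$ and row $a'$ has no $0$. On $h(S)$, row $b$ has no $1$ and row $b'$ has no $0$. For $e\in\{0,1\}$ put
$$T_e=\{v\in T:\ \langle S,\{v\}\rangle_e\text{ holds}\}.$$
Membership of $v\in T$ in $T_e$ depends only on $h(v)$. We have $w\in T_0$ and $w'\in T_1$. Every vertex of $T$ outside $T_0\cup T_1$ splits $S$.

*Claim.*

(i) If $S=T$, then $M_{xx}=e$ for all $x\in h(T_e)$.

(ii) If $S\ne T$, then $M_{ax}=0$ for all $x\in h(T_0)$, and $M_{a'x}=1$ for all $x\in h(T_1)$.

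In both cases $T_0\cap T_1=\emptyset$.

By symmetry between $0$ and $1$, it suffices to consider $x\in h(T_0)$. For (i), we know that $M_{xx}\ne1$, so suppose that $M_{xx}=*$. The set $A=\{x,a',b'\}$ then has no $0$ in $A\times A$. Moreover $M_{xx}=M_{xb'}=M_{a'x}=*$, while $M_{a'b'}=1$. This contradicts rectangularity.

For (ii), the choice in Question 1 ensures that $h(S)\times h(S)$ and $h(T)\times h(T)$ are pure. The product $h(S)\times h(T_0)$ contains no $1$, so rectangularity applies to it. We have $M_{a'x}=M_{a'b}=*$ and $M_{ab}=0$. Hence $M_{ax}\ne*$, which means that $M_{ax}=0$. Disjointness follows at once from (i) or (ii), and the claim is proved.

A *marked prefix* is a pair $(Q_0,Q_1)$ of disjoint sets whose union is an initial segment of $T$. It is *true* if $Q_0\subseteq T_0$ and $Q_1\subseteq T_1$, that is, if $\langle S,Q_0\rangle_0\wedge\langle S,Q_1\rangle_1$ holds. By the claim, each initial segment has at most one true marking. We call a marked prefix *viable* if

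- $S=T$, the set $Q_0$ contains no clique of size $d+1$, and $Q_1$ contains no independent set of size $d+1$; or
- $S\neq T$, and some vertex of $S$ is adjacent to all of $Q_1$ and to none of $Q_0$.

Viability can be checked in $G$ without knowing $h$. It holds for the empty prefix and is inherited by shorter prefixes.

Each initial segment has polynomially many viable markings. If $S\ne T$, it has at most $|S|$. If $S=T$, take two viable markings $(Q_0,Q_1)$ and $(Q_0',Q_1')$. By Ramsey's theorem the sets $Q_0\cap Q_1'$ and $Q_0'\cap Q_1$ have bounded size, so the markings differ in boundedly many vertices. We can therefore list all viable prefixes in polynomial time, extending them one vertex at a time.

*Question 4.* What is the longest marked prefix $(Q_0,Q_1)$ that is true and viable? If $T$ has a next vertex $v$, does it lie in $T_0$, in $T_1$, or in neither?

A possible answer consists of a viable prefix and one of the three outcomes below. It is expressed by the two tests for the prefix and the two tests for $v$.

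1. *There is no next vertex.* Divide $T$ into $Q_0=T_0$ and $Q_1=T_1$. The first part misses $b'$ and the second misses $b$.
2. *The vertex $v$ lies in neither set.* Then $v$ splits $S$, which gives a proper division.
3. *The vertex $v$ lies in $T_e$, and adding it to $Q_e$ gives a prefix that is not viable.* If $S=T$, then by (i) the set $T_0$ is a union of at most $d$ independent sets and $T_1$ is a union of at most $d$ cliques. Every true prefix is then viable, so this outcome requires $S\ne T$. After adding $v$, every vertex of $S$ has a neighbour in $Q_0$ or a non-neighbour in $Q_1$. Divide $S$ into the vertices with a neighbour in $Q_0$ and the others. By (ii), the first part misses $a$ and the second misses $a'$.

In each case the division is determined by $G$ and the answers, and it is proper for $h$. ∎
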